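\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\pf}{\noindent{\bf PROOF.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\begin{document}

\begin{center}
\Large Mahler measures of products of M\"obius factors\\ as multiple polylogarithms
\end{center}
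\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly when the Mahler measure of $\prod_{j=1}^nA_j(w_j)+ay\prod_{j=1}^nB_j(w_j)$ is given by multiple polylogarithms as a function of $a$, for every $n$ and arbitrary complex factors of degree at most one. Whenever a formula exists, there is a homogeneous one of weight $n+1$.
\end{abstract}

\section{Introduction}

The (logarithmic) Mahler measure $m(P)$ of a nonzero polynomial $P\in\Cset[x_1,\dots,x_n]$ is the mean of $\log|P|$ over the unit torus $\T^n$. In one variable it is a sum of logarithms, by Jensen's formula $m(\alpha+\beta x)=\log\max(|\alpha|,|\beta|)$. In two variables, Maillot \cite{M} and Vandervelde \cite{V} evaluated the measures of $a+bx+cy$ and $axy+bx+cy+d$ by dilogarithms. In three variables, Smyth \cite{S} found a family that leads to trilogarithms.

Lal\'in \cite{L1} reached five variables by repeatedly replacing a parameter $a$ by $a\frac{1-w}{1+w}$. Write $W_n^\pm=(1\pm w_1)\cdots(1\pm w_n)$. Her examples of the first and second kind are
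\[W_n^++aW_n^-y\quad(n\le3),\qquad W_n^+(1+x)+aW_n^-(y+z)\quad(n\le2).\]
She expressed their measures as homogeneous combinations of multiple polylogarithms, of weight equal to the number of variables. She also treated $W_n^+(1+y)+aW_n^-(x-y)$ for $n=a=1$, and left aside the intermediate examples $W_n^+(1+x)+aW_n^-y$.

For $a=1$, her three families were evaluated for all $n$ in \cite{L2}, with later simplifications by Lal\'in and Lechasseur \cite{LL1,LL2}. Nair \cite{N} replaced $1-w$ by $w+\e^{2\pi\ii/3}$, and Lal\'in, Nair and Roy allowed powers of the factors (see the references in \cite{N}). Guo and Tao expressed the first kind by classical polylogarithms for all $n$, with a parameter \cite[Section 2]{GT1}, and applied Mellin transforms to more general cyclotomic factors \cite{GT2}. For the intermediate example with $n=1$, Condon \cite{C} obtained the value $28\zeta(3)/(5\pi^2)$ at $a=1$, and Rogers \cite{R} gave trilogarithmic formulae with a parameter.

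In this paper we consider all the polynomials
\begin{equation}\label{P}
P_a=A_1(w_1)\cdots A_n(w_n)+a\,B_1(w_1)\cdots B_n(w_n)\,y,
\end{equation}
where $n\ge1$ and $A_j,B_j$ are nonzero complex polynomials of degree at most one. They include the first kind, the second kind (replace $z$ by $yz$), the intermediate examples, and the families of Vandervelde and Nair. We give a necessary and sufficient condition for $m(P_a)$ to be expressible by multiple polylogarithms.

\section{Summary of the results}

Since $m(P_a)$ depends only on $|a|$, we take $a>0$. We assume that no $|B_j/A_j|$ is constant on $\T$, because such a pair only rescales $a$ and adds a constant to the measure.

Recall that the multiple polylogarithm
\[\Li_{n_1,\dots,n_m}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}}\]
has weight $n_1+\dots+n_m$. It is called classical if $m=1$. We allow any branch of its analytic continuation.

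\begin{defn}
A function of $a>0$ is polylogarithmic if, outside a finite set, it is locally a polynomial in logarithms and multiple polylogarithms, with coefficients and arguments algebraic over $\Cset(a)$. A formula is homogeneous of weight $w$ if it is a $\Qset(\ii)$-linear combination of products of $\pi$, logarithms and multiple polylogarithms of total weight $w$. Here $\pi$ and logarithms have weight one.
\end{defn}

Call $\alpha+\beta w$ \emph{circular} if $|\alpha|=|\beta|$. We say that the index $j$ has
\begin{itemize}
\item type $C$ if $A_j$ and $B_j$ are both circular;
\item type $H^+$ if only $B_j$ is circular, and then it is \emph{pure} if $A_j$ is a monomial;
\item type $H^-$ if only $A_j$ is circular, and then it is \emph{pure} if $B_j$ is a monomial;
\item type $E$ if neither is circular.
\end{itemize}
Constants count as monomials. Let $n_+,n_-,n_E$ be the numbers of indices of types $H^+,H^-,E$, and let $p_\pm$ be the number of pure indices of type $H^\pm$.

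\begin{thm}\label{main}
The function $a\mapsto m(P_a)$ is polylogarithmic if and only if $n=1$ or
\begin{equation}\label{cond}
n_E=0,\qquad n_+\le p_-+1,\qquad n_-\le p_++1.
\end{equation}
In these cases $\pi^nm(P_a)$ is given piecewise, and also at each single $a>0$, by a homogeneous formula of weight $n+1$. Its arguments are algebraic over the field generated by $a$, the coefficients of the $A_j,B_j$ and their complex conjugates.
\end{thm}

Here are some instances. The statements about classical polylogarithms come from Theorems \ref{bal} and \ref{inter}.

\begin{center}
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|c|l|}\hline
polynomial&polylogarithmic measure?\\\hline
$W_n^++aW_n^-y$&yes, classical\\
$W_n^+(1+x)+aW_n^-(y+z)$&yes, classical\\
$W_n^+(1+x)+aW_n^-y$&yes, not classical if $n\ge2$\\
$(1+u)(1+v)+a(2+u)(3+v)(1+w)y$&yes\\\hline
$(1+u)(1+v)(2+w)+a(2+u)(3+v)(1+w)y$&no\\
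$(1+u)(1+v)+ay$&no\\
$(1+w)(1+2x)+a(1-w)y$&no\\\hline
\end{tabular}
\end{center}

It is suggested in \cite[Section 3]{L1} that the substitution $a\mapsto a\frac{1-w}{1+w}$ is likely to preserve the existence of a polylogarithmic formula. By Theorem \ref{main}, this holds for the polynomials (\ref{P}) except when $n=n_E=1$. The last line of the table is such an exception.

\section{Outline of the method and some technical steps}

Let $\E$ denote the mean over the torus. Put $X_j=|B_j/A_j|$ and $X=X_1\cdots X_n$. Jensen's formula gives
\[m(P_a)=\sum_jm(A_j)+M(a),\qquad M(a)=\E\log^+(aX).\]
For $|\re s|<1$ let $Z_j(s)=\E X_j^s$ and $Z=Z_1\cdots Z_n$. By Fubini's theorem and Mellin inversion,
\begin{equation}\label{mellin}
\int_0^\infty M(a)a^{-s}\frac{\dd a}a=\frac{Z(s)}{s^2}\quad(0<\re s<1),\qquad
M(a)=\frac1{2\pi\ii}\int_{\re s=\frac12}\frac{a^sZ(s)}{s^2}\,\dd s.
\end{equation}
When $Z$ is essentially trigonometric, residues give classical polylogarithms. Under (\ref{cond}) at most three other factors are present, and we integrate them by changes of variables. For the converse we study the difference equation satisfied by $Z$.

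We first describe the factors. A real variable $t$ has the \emph{Cauchy law with parameter} $z$, where $\im z>0$, if its distribution is
\[\frac1{2\pi\ii}\dlog\frac{t-z}{t-\bar z}=\kappa_z(t)\,\dd t,\qquad\kappa_z(t)=\frac{\im z}{\pi(t-z)(t-\bar z)}.\]
Set $\rho_j=\exp(m(B_j)-m(A_j))$ and $N(s)=\E|1+w|^s=\Gamma(1+s)/\Gamma(1+s/2)^2$. The reflection and duplication formulae give
\begin{equation}\label{refl}
N(s)N(-s)=\frac2{\pi s}\tan\frac{\pi s}2,\qquad N(-1-s)=-\frac{4^{-s}}2\cot\frac{\pi s}2\,N(s).
\end{equation}

\begin{prop}\label{laws}
\begin{enumerate}
\item[(i)] In type $C$, $Z_j(s)=\rho_j^s\cos(\delta_js)/\cos(\pi s/2)$ with $|\delta_j|<\pi/2$. For $\frac{1-w}{1+w}$ we have $\delta_j=0$.
\item[(ii)] In type $H^\pm$, $X_j^{\pm1}=b\cos\varphi$, where $b>0$, $|\varphi|<\pi/2$, and $t=\tan\varphi$ has a Cauchy law. Its parameter $z$ equals $\ii$ exactly when $j$ is pure. In that case $\varphi$ is uniform and $Z_j(s)=\rho_j^sN(\pm s)$.
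\item[(iii)] In types $H^+$ and $E$, the variable $h=X_j^2$ has a density
\[\frac{r(h)}{\sqrt{(h-\alpha)(\beta-h)}}\qquad(\alpha<h<\beta),\]
where $r$ is rational without poles on $[\alpha,\beta]$. In type $E$, $\alpha>0$. In type $H^+$, $\alpha=0$, and $r$ is constant if $j$ is pure and has a pole in $\Cset\setminus[0,\beta]$ otherwise.
\end{enumerate}
\end{prop}

\pf If a M\"obius map $t(w)$ sends $\T$ to the real line, it sends Haar measure to harmonic measure at $t(0)$. This is the Cauchy law whose parameter is $t(0)$ or $t(\infty)=\overline{t(0)}$.

In type $C$, $B_j/A_j$ is a constant multiple of such a map. The Poisson integral of $|t|^s$ is $|z|^s\cos(s(\arg z-\pi/2))/\cos(\pi s/2)$, which gives (i).

In type $H^+$, $A_j/B_j$ sends $\T$ to a line missing $0$, so it is a constant multiple of $1+\ii t$. We have $z=\ii$ exactly when $A_j/B_j$ vanishes at $0$ or $\infty$. Type $H^-$ is symmetric, and (ii) follows. Moreover $h=\beta/(1+t^2)$ with $\beta=b^2$, so
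\[r=\tfrac12(1+t^2)(\kappa_z(t)+\kappa_z(-t)).\]
This is a bounded rational function of $t^2\geq0$. If $z\ne\ii$, it has a pole at $h=\beta/(1+z^2)$.

In type $E$, $h$ is a rational function of $w$ of degree two, and its extrema $0<\alpha<\beta$ on $\T$ are its critical values. The inverse branches $w_\pm(h)$ move along $\T$ in opposite directions, so the density is $\pm\frac1{2\pi\ii}\frac{\dd}{\dd h}\log(w_+/w_-)$. This changes sign when the branches are exchanged. It is also analytic on $(\alpha,\beta)$ and integrable, so it has the stated form. \qed

We write $\int\omega_1\circ\dots\circ\omega_m$ for an iterated integral with $\omega_1$ innermost, and
\[\I(c_0;c_1,\dots,c_m;c_{m+1})=\int_{c_0}^{c_{m+1}}\frac{\dd x}{x-c_1}\circ\dots\circ\frac{\dd x}{x-c_m},\]
regularized in the usual way when it diverges. We use the following facts from \cite[Section 2]{G}. Multiple polylogarithms are, up to sign, integrals of this kind. Conversely, each such integral has a homogeneous formula of weight $m$, with arguments rational in the entries $c_i$. Finally, omitting any $\dlog0$,
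\begin{equation}\label{gon}
\dd\,\I(c_0;c_1,\dots,c_m;c_{m+1})=\sum_{i=1}^m\I(c_0;\dots,\widehat{c_i},\dots;c_{m+1})\dlog\frac{c_{i+1}-c_i}{c_{i-1}-c_i}.
\end{equation}

Let $\kk\subset\Cset$ be algebraically closed and stable under conjugation. A \emph{number of weight $w$} is a $\Qset(\ii)$-combination of products of integrals $\I$ of total length $w$, with entries in $\kk$. In particular $\pi$ has weight one. A \emph{function of weight $w$} of a real variable $t$ is one that, outside finitely many points of $\kk$, is locally such a combination with entries in $\kk(t)$. By (\ref{gon}) and induction on $w$, it is piecewise of the form
\begin{equation}\label{normal}
\sum C\cdot\I(t_0;c_1,\dots,c_m;t),\qquad t_0,c_i\in\kk,\quad C\text{ a number of weight }w-m.
\end{equation}
The same reduction applies locally to a complex variable $t$.

\begin{prop}\label{weight}
\begin{enumerate}
\item[(i)] Let $F_i$ be functions of weight $w$ and $g_i\in\kk(t)^*$. A convergent integral of $\sum F_i\dlog g_i$ over an interval with ends in $\kk\cup\{\pm\infty\}$ is a number of weight $w+1$.
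\item[(ii)] Let $\Phi$ be a branch of an expression (\ref{normal}), and let $\gamma,\delta\in\kk(t)$. The integral of $\Phi(x)\big(\frac1{x-\gamma}-\frac1{x-\delta}\big)\dd x$ along a segment or ray that is defined over $\kk(t)$ and avoids $\gamma,\delta$ is a function of weight $w+1$.
\end{enumerate}
\end{prop}

\pf (i) On each piece there is a primitive of the form (\ref{normal}) and of weight $w+1$. Its regularized values at the ends are numbers of weight $w+1$. They are its limits, since the integral converges.

(ii) Move the base point $t_0$ to a finite end of the path, using the formula for a composition of paths. Each term is then a product of integrals $\I$ with entries in $\kk(t)$, after a M\"obius substitution if the other end is $\infty$. The position of the path relative to the poles changes only when $t$ satisfies a nontrivial algebraic equation over $\kk$. \qed

For the negative results we use a class $\mathcal I$ of germs that contains all polylogarithmic ones, by (\ref{gon}). It consists of the $\mathcal A$-linear combinations of iterated integrals of forms $\dlog g$ with $g\in\mathcal A^*$, where $\mathcal A$ is any finite extension of $\Cset(a)$. This class is stable under differentiation and analytic continuation. The branches of any element have moderate growth and span a space of finite dimension. A subgroup of finite index of the monodromy group acts unipotently on that space, because loops on the curve of a normal closure of $\mathcal A$ change iterated integrals by shorter ones.

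\begin{prop}\label{der}
\begin{enumerate}
\item[(i)] A $\Cset$-linear combination of forms $\dlog g$, $g\in\mathcal A^*$, which has no residues is zero.
\item[(ii)] Let $\omega_0,\dots,\omega_r\in\mathcal A\,\dd a$ be $\Cset$-linearly independent modulo $\dd\mathcal A$. On the $\mathcal A$-span of their iterated integrals from a general base point, there are $\mathcal A$-linear derivations $\partial_0,\dots,\partial_r$ such that $\partial_i$ deletes the first letter of a word beginning with $\omega_i$ and kills all other words.
\end{enumerate}
\end{prop}

\pf (i) Rewrite the combination with coefficients that are linearly independent over $\Qset$. Then every $g$ has zero divisor.

(ii) Under this hypothesis the iterated integrals of distinct words are linearly independent over $\mathcal A$; this is the main theorem of \cite{DDMS}. So the $\partial_i$ are well defined, and the shuffle product shows that they are derivations. \qed

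\section{Examples given by classical polylogarithms}

We call $P_a$ \emph{balanced} if it has $l$ indices of type $C$, $p$ pure indices of each type $H^\pm$, and no others. After rescaling $a$ we may assume that $\prod\rho_j=1$. Then
\begin{equation}\label{Zbal}
Z(s)=\Big(\frac2{\pi s}\tan\frac{\pi s}2\Big)^p\prod_{j=1}^l\frac{\cos\delta_js}{\cos(\pi s/2)}.
\end{equation}
These moments also appear in \cite[Lemma 2.1]{GT2}. The first and second kind are the cases $p=0$ and $p=1$ with all $\delta_j=0$. Define
\begin{gather*}
\mathcal L_m(z)=\frac{\Li_m(\ii^lz)-\Li_m(-\ii^lz)}{2\,\ii^l}=\sum_{k\ \mathrm{odd}}\frac{\ii^{l(k-1)}z^k}{k^m},\\
Q_j(u)=\Res_{\eps=0}\frac{\eps^j\e^{u\eps}\cos^p(\pi\eps/2)}{\sin^{l+p}(\pi\eps/2)}.
\end{gather*}
Here $\pi^{l+p}Q_j(u)$ is a homogeneous polynomial in $u$ and $\pi$ of degree $l+p-1-j$, with rational coefficients.

\begin{thm}\label{bal}
In the balanced case, with $\prod\rho_j=1$, we have $M(a)=\log a+M(1/a)$, and for $a\le1$
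\[M(a)=\frac{(-1)^{l+p+1}}{2^{l-p}\pi^p}\sum_\delta\sum_{j=0}^{l+p-1}\binom{-p-2}jQ_j(\log a+\ii\delta)\,\mathcal L_{p+2+j}(a\e^{\ii\delta}),\]
where $\delta$ runs over the $2^l$ sums $\pm\delta_1\pm\dots\pm\delta_l$. Thus $\pi^nM(a)$ is homogeneous of weight $n+1=l+2p+1$.
\end{thm}

\pf As $Z$ is even, $X$ and $1/X$ have the same law. This gives the first identity. The function $Z$ is bounded for $|\im s|\ge1$, and uniformly on the lines $\re s=2,4,\dots$. So for $a\le1$ we may move the line in (\ref{mellin}) to the right, and $M(a)$ is minus the sum of the residues at the odd integers $k>0$. At $s=k+\eps$ the integrand is
\[\frac{(-1)^{l+p}\,\ii^{l(k-1)}}{2^{l-p}\pi^p}\,\frac{\cos^p(\pi\eps/2)}{\sin^{l+p}(\pi\eps/2)}\sum_\delta\frac{\e^{(k+\eps)(\log a+\ii\delta)}}{(k+\eps)^{p+2}}.\]
Expand $(k+\eps)^{-p-2}$ in powers of $\eps$ and sum over $k$. \qed

For instance, when $a\le1$ the five-variable formula of \cite{L1} becomes
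\[\pi^4m\big(W_2^+(1+x)+aW_2^-(y+z)\big)=\sum_{k\ \mathrm{odd}}a^k\Big(\frac{96}{k^5}-\frac{48\log a}{k^4}+\frac{8\log^2a}{k^3}\Big),\]
which is $93\zeta(5)$ at $a=1$.

The family obtained in \cite{L1} from Maillot's formula is not of the shape (\ref{P}), but the same argument applies to it.

\begin{thm}
Let $n\ge1$ and $a\in\Cset^*$, and let $\gamma\in[0,\pi]$ be an argument of one of $\pm\ii^na$. Then
\[m\big(W_n^+(1+y)+aW_n^-(x-y)\big)=\frac1{2\pi\ii}\int_{\re s=\frac12}|a|^s\,\frac{G_\gamma(s)+G_{\pi-\gamma}(s)}{2\cos^n(\pi s/2)}\,\dd s,\]
where
\[G_\gamma(s)=\frac{\gamma s\cos((\pi-\gamma)s)+\sin((\pi-\gamma)s)}{s^2\sin\pi s}.\]
For $|a|\neq1$, and in the limit for $|a|=1$, $\pi^{n+1}$ times this measure has a homogeneous formula of weight $n+2$ in classical polylogarithms.
\end{thm}

\pf For $\alpha=r\e^{\ii\gamma}$, Maillot's formula (see \cite[Section 6]{L1}) reads
\[\pi\,m(1+\alpha x+(1-\alpha)y)=\gamma\log|1-\alpha|+\im\Li_2(\alpha),\]
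with limits from above on the real axis. For $m=1,2$ and $0<s<1$,
\[\int_0^\infty\Li_m(r\e^{\ii\gamma})r^{-s}\frac{\dd r}r=-\frac{\pi\e^{-\ii(\pi-\gamma)s}}{s^m\sin\pi s},\]
so this measure has Mellin transform $G_\gamma$. It is unchanged by conjugating $\alpha$. Now put $\alpha=aW_n^-/W_n^+=\ii^na\,t_1\cdots t_n$, where the $t_j$ are Cauchy with parameter $\ii$. The sign of $t_1\cdots t_n$ is uniform and independent of its modulus, and the integral formula follows.

Move the line through the half-integers, to the right if $|a|<1$ and to the left if $|a|>1$. The pole at $0$ contributes $\log|a|$. At any other integer $k$, the function $1/(\sin\pi s\cos^n(\pi s/2))$ is a Laurent series in $\pi(s-k)$ with a pole of order at most $n+1$, whose coefficients are rational and depend only on $k\bmod4$. Summing the residues as in Theorem \ref{bal} gives classical polylogarithms at $\ii^j|a|^{\pm1}\e^{\pm\ii\gamma}$, with the asserted weight. \qed

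\section{The remaining polylogarithmic examples}

We prove the positive part of Theorem \ref{main}. Let $\kk_0$ be the field generated by the coefficients and their conjugates. Fix $a>0$ for the moment, and let $\kk$ be the algebraic closure of $\kk_0(a)$.

\begin{prop}\label{pos}
If $n=1$ or (\ref{cond}) holds, then $\pi^nM(a)$ is a number of weight $n+1$.
\end{prop}

\pf If $n=1$, put $w_1=(1+\ii t)/(1-\ii t)$. Then $X^2\in\kk(t)$, and Proposition \ref{weight}(i) applies to $\pi M(a)=\frac12\int_\Rset\log^+(a^2X^2)\,\dd t/(1+t^2)$. This is Vandervelde's case.

Assume (\ref{cond}). Exchanging the $A_j$ with the $B_j$ and $a$ with $1/a$ changes the measure by $\log a$, so we may suppose $p_+\ge p_-$. Set aside the indices of type $C$ and $p_-$ pure indices of each type $H^\pm$. These $n_0$ indices form a balanced family. Let $M_0$ be its function $M$, with $M_0=\log^+$ if $n_0=0$.

If $p_+=p_-$, there remains at most one index of each type $H^\pm$, and neither is pure. If $p_+>p_-$, there remain one pure index of type $H^+$ and at most two indices of type $H^-$, which are not pure. By Proposition \ref{laws}, the product of the remaining $X_j$ is therefore $bX'$, where $b\in\kk$ and $X'$ is one of
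\[1,\qquad(\cos\varphi_1)^{\pm1},\qquad\frac{\cos\varphi_2}{\cos\varphi_1}\ \ (z_1\ne\ii),\qquad\frac{\cos\varphi_3}{\cos\varphi_1\cos\varphi_2}\ \ (z_3=\ii).\]
Here the $t_j=\tan\varphi_j$ are independent and Cauchy with parameters $z_j\in\kk$.

By Theorem \ref{bal}, $F(x)=\pi^{n_0}M_0(ab|x|)$ is an even function of weight $w=n_0+1$. We have to show that $\pi^\nu\E F(X')$ has weight $w+\nu$, where $\nu=n-n_0$. For $\nu=0$ this is Theorem \ref{bal}.

\emph{One factor.} Both $\cos\varphi_1$ and $t_1$ are rational in $\tan(\varphi_1/2)$, so Proposition \ref{weight}(i) applies.

\emph{Two factors.} Write $\varphi_2\equiv\varphi_1+\psi\pmod\pi$ with $0<\psi<\pi$, and let $x=\cos(\varphi_1+\psi)/\cos\varphi_1$. Then $X'=|x|$ and
\[x=\cos\psi-t_1\sin\psi,\qquad1/x=\cos\psi+t_2\sin\psi.\]
We use $(x,\psi)\in\Rset\times(0,\pi)$ as coordinates; the Jacobian has constant sign. For $c_j\in\{z_j,\bar z_j\}$ put
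\[\xi_1=\cos\psi-c_1\sin\psi,\qquad\xi_2=\cos\psi+c_2\sin\psi.\]
These numbers are not real. Up to factors independent of $c_1$ and $c_2$, the functions $t_1-c_1$ and $t_2-c_2$ equal $x-\xi_1$ and $1-x\xi_2$. Hence $4\pi^2$ times the law of $(t_1,t_2)$ is an alternating sum, over $(c_1,c_2)$, of the forms
\begin{multline*}
\dlog(x-\xi_1)\wedge\dlog(1-x\xi_2)\\
=\Big(\frac{\dd x}{x-\xi_1}-\frac{\dd x}{x-\xi_2^{-1}}\Big)\wedge\dlog(1-\xi_1\xi_2)+\frac{\dd x}{x-\xi_2^{-1}}\wedge\dlog\xi_2.
\end{multline*}
The last term does not involve $c_1$, so it cancels in the sum. The function
\[1-\xi_1\xi_2=\sin\psi\,\big((1+c_1c_2)\sin\psi+(c_1-c_2)\cos\psi\big)\]
is not identically zero, since $c_1\ne\pm\ii$. Both $\xi_j$ are rational in $\tau=\tan(\psi/2)$. So the integration in $x$ gives functions of $\tau$ of weight $w+1$, by Proposition \ref{weight}(ii). The integration in $\tau$ then gives weight $w+2$, by Proposition \ref{weight}(i).

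\emph{Three factors.} Since $\varphi_3$ is uniform, $\psi=\varphi_3-\varphi_1-\varphi_2\bmod\pi$ is uniform and independent of $(t_1,t_2)$. We have $X'=|x(t_1,t_2)|$, where
\[x(t_1,t_2)=\re\big(\e^{\ii\psi}(1+\ii t_1)(1+\ii t_2)\big)=(1-t_1t_2)\cos\psi-(t_1+t_2)\sin\psi.\]
We use the last expression also for complex $t_1,t_2$. It is affine in each of them, and this is what makes the integration possible. For $\xi\notin\Rset$ let
\[\Phi(\xi)=\int_\Rset F(x)\Big(\frac1{x-\xi}-\frac1{x-\ii}\Big)\dd x.\]
By the proof of Proposition \ref{weight}(ii), $\Phi$ is on each half-plane a branch of an expression (\ref{normal}) of weight $w+1$. Taking $x$ as variable instead of $t_1$, we get
\[\pi\int_\Rset F(x(t_1,t_2))\kappa_{z_1}(t_1)\,\dd t_1=\pm\frac1{2\ii}\big(\Phi(x(z_1,t_2))-\Phi(x(\bar z_1,t_2))\big),\]
and the sign changes only at $t_2=-\tan\psi$.

Let $c\in\{z_1,\bar z_1\}$. As $t_2$ runs over either side of $-\tan\psi$, the point $\xi=x(c,t_2)$ describes a ray from $1/\cos\psi$ inside one half-plane. On that ray
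\[\pi\kappa_{z_2}(t_2)\,\dd t_2=\frac1{2\ii}\Big(\frac1{\xi-x(c,z_2)}-\frac1{\xi-x(c,\bar z_2)}\Big)\dd\xi.\]
All these data are rational in $\tau=\tan(\psi/2)$. So the integration in $t_2$ gives a function of $\tau$ of weight $w+2$. Finally $\dd\psi=-\ii\dlog\frac{1+\ii\tau}{1-\ii\tau}$, and the last integration gives weight $w+3$. \qed

It remains to let $a$ vary. The probability that $aX>1$ is proportional to the volume of a semialgebraic set depending on $a$. By \cite{CLR}, such a volume is a polynomial in globally subanalytic functions of $a$ and their logarithms. Since $M$ is a primitive of this probability with respect to $\dd a/a$, it is analytic outside a finite set.

Let $J$ be one of the complementary intervals, and let $a_0\in J$ be transcendental over $\kk_0$. The entries of the formula for $\pi^nM(a_0)$ are values of functions algebraic over $\kk_0(a)$. These are analytic at $a_0$, and two of them agree there only if they agree identically. So the formula defines an analytic function on an interval with rational ends around $a_0$. Only countably many functions can arise in this way. One of them therefore agrees with $\pi^nM$ at uncountably many points, hence on an interval, and by continuation along $J$. This proves the positive part of Theorem \ref{main}.

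\section{Examples that are not polylogarithmic}

Let $K=\Cset(s)$, let $d$ be a positive even integer, and let $\sigma$ be the shift $s\mapsto s+d$. By a \emph{module} we mean a finite-dimensional $K$-space with a bijective semilinear action of $\sigma$. We write $V(F)$ for the $K$-span of the shifts $\sigma^jF$, $j\in\Zset$. By Proposition \ref{laws}, each $Z_j$ is meromorphic on $\Cset$.

Our invariant is a form of van Hoeij's valuation growth \cite{vH}. Put $O=\Cset[[\eps]]$. A \emph{solution} of a module $V$ is a family of additive maps $y_j:V\to\Cset((\eps))$, $j\in\Zset$, such that
\[y_j(fv)=f(\eps+jd)\,y_j(v)\quad(f\in K),\qquad y_j(\sigma v)=y_{j+1}(v).\]
The solutions form a space of dimension $\dim V$ over $\Cset((\eps))$. Let $\Lambda_\pm(V)$ consist of those for which, given any $v$, we have $y_j(v)\in O$ when $\pm j$ is large.

In any basis of $V$, the matrix of $\sigma$ is regular and invertible at $jd$ for large $|j|$. Thus evaluation at any sufficiently large $\pm j$ identifies $\Lambda_\pm(V)$ with $O^{\dim V}$. It follows that the $\Lambda_\pm(V)$ are lattices, and that the functors $\Lambda_\pm$ are exact and compatible with tensor products.

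\begin{defn}
Choose a basis $(b_i)$ of $\Lambda_-(V)$ such that $(\eps^{e_i}b_i)$ is a basis of $\Lambda_+(V)$. The integers $e_i$ are the jumps of $V$. We denote by $e^-(F)$ and $e^+(F)$ the least and the greatest jump among the composition factors of $V(F)$.
\end{defn}

For example, a module of dimension one with $\sigma v=cv$, $c\in\Cset^*$, has jump $0$. The module $V(N)$ has dimension one and jump $1$, since $N(\eps+jd)$ has valuation $0$ for $j\ge0$ and valuation $1$ for $j<0$. Replacing $F(s)$ by $F(-s)$ changes the signs of all jumps.

\begin{prop}\label{bound}
If $M$ is polylogarithmic, then $-1\le e^-(Z)\le e^+(Z)\le1$ for every $d$.
\end{prop}

\pf Put $x=a^d$ and $\theta=a\,\dd/\dd a$. Let $U$ be the span of all branches of all analytic pieces of $M$, seen as functions of $x$. A normal subgroup of finite index of the monodromy group acts unipotently on $U$. Its invariants form a nonzero space of algebraic functions that is stable under monodromy. By taking Wronskians, this space is the full solution space of an operator $L_1\in\Cset[x][\theta]$.

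Repeat the argument with $L_1U$, which has smaller dimension. We obtain operators $L_i$, each having only algebraic solutions, whose product kills every piece of $M$. Applied to $M$ as a distribution on $(0,\infty)$, this product leaves a distribution with finite support. A last factor in $\Cset[x]$ kills that. Hence $L_q\cdots L_1M=0$.

Near $0$ and $\infty$, $M$ is a polynomial in $\log a$ whose coefficients are convergent Puiseux series. For any distribution with this property, define a Mellin transform by separating $0$ from $\infty$ with a smooth partition of unity and adding the meromorphic continuations of the two transforms. The result does not depend on the partition. This transform turns $\theta$ into $s$ and $x$ into $\sigma^{-1}$, and it sends $M$ to $Z/s^2$ by (\ref{mellin}). Therefore every composition factor of $V(Z)$ is a subquotient of some module
\[V_i=K[\sigma^{\pm1}]\big/K[\sigma^{\pm1}]\widehat L_i,\]
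where $\widehat L_i$ is the transform of $L_i$. By exactness, it suffices to show that $\eps\Lambda_-\subset\Lambda_+$ and $\eps\Lambda_+\subset\Lambda_-$ for $V_i$.

A solution of $V_i$ amounts to a sequence $y_j\in\Cset((\eps))$ such that $L_i$ kills the formal series $\sum_{j\in\Zset}y_ja^{\eps+jd}$. Suppose that $y\in\Lambda_-$ and $\eps y\notin\Lambda_+$. The valuations of the $y_j$ are bounded below, and their minimum $-m$ is at most $-2$. The sequence $\eps^my_j$ is then integral, nonzero modulo $\eps$, and zero modulo $\eps^2$ for $j\ll0$. So the coefficient of $\eps$ in $\sum\eps^my_ja^{\eps+jd}$ is a formal solution
\[f_0(x)\log a+f_1(x),\qquad f_0,f_1\in\Cset((x)),\quad f_0\ne0,\]
of $L_i$. This is impossible, since Puiseux series already give a full set of solutions. The other inclusion follows in the same way at $x=\infty$. \qed

\begin{prop}\label{single}
For every $d$, the space $V(Z_j)$ has finite dimension, and $(e^-(Z_j),e^+(Z_j))$ is as follows:
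\[\begin{array}{c|c|c|c|c|c}
C&H^+\text{ pure}&H^+\text{ not pure}&H^-\text{ pure}&H^-\text{ not pure}&E\\\hline
(0,0)&(1,1)&(0,1)&(-1,-1)&(-1,0)&(-1,1)
\end{array}\]
For $s_0$ outside a countable set, the same values hold for the germ at infinity of the sequence $Z_j|_{s_0+d\Nset}$.
\end{prop}

\pf In type $C$, $Z_j$ is killed by a polynomial in $\sigma$ with constant coefficients. So every composition factor has jump $0$, and the same is true for its restriction whenever that is defined and nonzero. Type $H^-$ follows from type $H^+$ by $s\mapsto-s$, as does the structure of $V(Z_j)$ found below.

In types $H^+$ and $E$, let $r$ be any rational function without poles in $(\alpha,\beta)$, and put
\[g_r(h)=\frac{h\,r(h)}{\sqrt{(h-\alpha)(\beta-h)}},\qquad F_r(s)=\int_\alpha^\beta h^{s/2}g_r(h)\frac{\dd h}h.\]
Here $\re s$ is large and we take Hadamard finite parts at the ends, so integration by parts has no boundary terms. By Proposition \ref{laws}, $Z_j$ is one of the $F_r$.

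Shifting $s$ by $2$ multiplies $g_r$ by $h$. Multiplying $F_r$ by $s$ applies $\vartheta=-2h\,\dd/\dd h$ to $g_r$. The map $r\mapsto F_r$ is injective: multiply $r$ by its denominator and use the uniqueness of Mellin transforms.

Let $S$ be the $K$-span of the functions $F_1(s+2k)$, $k\in\Zset$. We claim that $S$ is simple. If $\alpha=0$, then $F_1(s)=\pi(\beta/4)^{s/2}N(s)$, so $S$ has dimension one and jump $1$.

Suppose $\alpha>0$, and put $W(u)=F_1(2u)$. Integrating the derivative of $h^u\sqrt{(h-\alpha)(\beta-h)}$ gives
\[\binom{W(u)}{W(u+1)}=T(u)\binom{W(u-1)}{W(u)},\qquad
T(u)=\begin{pmatrix}0&1\\-\frac{u\alpha\beta}{u+1}&\frac{(2u+1)(\alpha+\beta)}{2(u+1)}\end{pmatrix}.\]
Hence $\dim S\le2$. A submodule of dimension one would contain some $F_r\ne0$ with $q_1(s)F_r=q_2(s)\sigma F_r$, for nonzero polynomials $q_1,q_2$. Then $q_1(\vartheta)g_r=q_2(\vartheta)(h^{d/2}g_r)$. This differential equation has at most one singular point in $(0,\infty)$, whereas $g_r$ is ramified at both $\alpha$ and $\beta$. So $S$ is simple of dimension two.

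For $k\in\Zset$, the matrix $T(\eps/2+k)$ lies in $\mathrm{GL}_2(O)$ unless $k=-1,0$. The product $T(\eps/2)T(\eps/2-1)$ has unit determinant, and the least valuation of its entries is $-1$. Thus the jumps of $S$ are $-1$ and $1$.

In both types, every nonzero element of $V(Z_j)$ is a $K$-multiple of some $F_r$. Choose a polynomial $q\ne0$ such that $q(h^{d/2})r(h)$ is a polynomial. Then $q(\sigma)F_r$ is a nonzero element of $S$. Consequently every nonzero submodule of $V(Z_j)$ contains $S$. Also, $V(Z_j)/S$ has finite dimension and its composition factors have jump $0$.

In type $H^+$ this quotient vanishes if $j$ is pure. Otherwise it does not: a relation $q_1(s)Z_j=q_2(s)F_1$ with $q_1\neq0$ would give $q_1(\vartheta)g_r=q_2(\vartheta)g_1$, and only the left side has a pole in $\Cset\setminus[0,\beta]$. This proves the table.

Finally, take $s_0$ such that $Z_j(s)$ and $F_1(\pm s)$ have no zeros or poles on $s_0+2\Zset$. Restriction to germs of sequences is then nonzero on the simple submodule, so it is injective on $V(Z_j)$. \qed

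The module $V(Z)$ is only a subquotient of $\bigotimes V(Z_j)$, and it can be much smaller for special coefficients. The next proposition shows that the extreme jumps always survive.

\begin{prop}\label{add}
For some $d$ we have $e^+(Z)\ge\sum_je^+(Z_j)$ and $e^-(Z)\le\sum_je^-(Z_j)$.
\end{prop}

\pf Choose $s_0$ as in Proposition \ref{single} for all $j$, and let $z_j$ be the germ of the sequence defined by $Z_j$.

We use two facts from \cite[Chapter 1 and Proposition 4.1]{PS}. A Picard--Vessiot ring for $\bigoplus V(z_j)$ is realized inside the germs of sequences, and it contains the $z_j$. Moreover, it is a product of domains permuted cyclically by the shift, each of which is a Picard--Vessiot ring for the corresponding power of the shift. Its primitive idempotents are thus the indicator functions of residue classes. Starting from the step $2$ and passing to a suitable multiple $d$, we may therefore assume that the $z_j$ lie in a Picard--Vessiot ring $R$ which is a domain.

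The Galois group $G$ of $R$ is connected, because $K$ has no proper finite field extension to which the shift extends. The functor $\omega(V)=\mathrm{Hom}_{K[\sigma]}(V,R)$ is an anti-equivalence from the modules trivialized by $R$ to the representations of $G$. For $z\in R$ it identifies $\omega(V(z))$ with the $\Cset$-span of the orbit $Gz$. The semisimple modules correspond to the representations of the reductive quotient of $G$, which we identify with a Levi subgroup $G'$.

On semisimple modules, $\Lambda_+$ and $\Lambda_-$ give fibre functors over $O$ for the representations of $G'$. Their isomorphisms with $\omega\otimes O$ form $G'$-torsors over $O$ \cite[Theorem 3.2]{DM}, and these are trivial by Hensel's lemma. Over $\Cset((\eps))$ both functors become the space of solutions, so they differ by an element of $G'(\Cset((\eps)))$. By the Cartan decomposition, this element lies in $G'(O)\lambda(\eps)G'(O)$ for some cocharacter $\lambda:\Cset^*\to G'$. It follows that, for every $V$ trivialized by $R$, the weights of $\lambda$ on $\omega(V)$ are the jumps of the composition factors of $V$.

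The cocharacter $\lambda$ grades the ring $R$. For each $j$ and each sign, the elements $g\in G$ for which $gz_j$ has a nonzero component of degree $e^\pm(Z_j)$ form a nonempty Zariski open set. Since $G$ is connected, some $g$ lies in all these sets. Since $R$ is a domain, the highest and lowest degrees of $g(z_1\cdots z_n)$ are $\sum e^+(Z_j)$ and $\sum e^-(Z_j)$. These numbers are therefore jumps of composition factors of $V(z_1\cdots z_n)$, which is a quotient of $V(Z)$. \qed

Suppose now that $M$ is polylogarithmic. The last three propositions give
\[n_E+n_+-p_-\le1,\qquad n_E+n_--p_+\le1.\]
If $n_E=0$, this is (\ref{cond}). If $n_E\ge1$, the inequalities force $n_E=1$ and $n_+=p_+=n_-=p_-$. So the following proposition completes the proof of Theorem \ref{main}.

\begin{prop}
Suppose that $n\ge2$, that the index $n$ has type $E$, and that the other indices form a balanced family. Then $M$ is not polylogarithmic.
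\end{prop}

\pf After rescaling, $Z$ is the product of (\ref{Zbal}), with $l+p\ge1$, and the entire function $Z_n$, which is bounded by $\beta^{\re s/2}$ for $\re s\geq0$. For small $a$, the residue computation of Theorem \ref{bal} shows that $M$ is a polynomial in $\log a$ of degree at most $l+p-1$, whose coefficients are convergent power series. The coefficient of $\log^{l+p-1}a$ is a nonzero constant times
\[\sum_{k\ \mathrm{odd}}\frac{b_kZ_n(k)a^k}{k^{p+2}},\qquad b_k=\ii^{l(k-1)}\prod_{j=1}^l\cos k\delta_j.\]
Suppose that $M\in\mathcal I$ for small $a$. Taking $l+p-1$ times the variation around $0$, and then applying $\theta^{p+2}$, we find that $\Psi(a)=\sum_{k\ \mathrm{odd}}b_kZ_n(k)a^k$ belongs to $\mathcal I$.

For odd $k$ write $b_k=\sum_\nu c_\nu\zeta_\nu^k$, where $c_\nu\ne0$, $|\zeta_\nu|=1$ and the $\zeta_\nu^2$ are distinct. The sum is not empty, because $b_1\ne0$. Then $\Psi(a)=\sum c_\nu f(\zeta_\nu a)$, where, with $v=a^{-2}$ and $Y(h)^2=h(h-\alpha)(\beta-h)$,
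\[f(a)=\sum_{k\ \mathrm{odd}}Z_n(k)a^k=\frac1a\int_\alpha^\beta\frac{h\,r(h)\,\dd h}{(v-h)Y(h)}.\]
The quotient $(hr(h)-vr(v))/(v-h)$ is a finite sum of products of a rational function of $v$ and a rational function of $h$ without poles on $[\alpha,\beta]$. Hence
\[f(a)\equiv\frac{v\,r(v)}{a\,Y(v)}J(v)\pmod{\Cset(a)},\qquad J(v)=Y(v)\int_\alpha^\beta\frac{\dd h}{(v-h)Y(h)}.\]
Direct differentiation gives the classical exchange identity
\[\frac\partial{\partial v}\frac{Y(v)}{(v-h)Y(h)}+\frac\partial{\partial h}\frac{Y(h)}{(v-h)Y(v)}=\frac{h-v}{2Y(v)Y(h)}.\]
Integrating it over $[\alpha,\beta]$, we obtain
\[\dd J=\frac{\Omega_1-\Omega_0v}{2Y(v)}\,\dd v,\qquad\Omega_i=\int_\alpha^\beta\frac{h^i\,\dd h}{Y(h)}>0.\]

On the elliptic curve with coordinates $(v,Y)$ this form has one double pole and no residue. It is not exact, since no function there has a single simple pole. By taking traces, it is not exact on any finite cover either. By Proposition \ref{der}(i), it is independent of the logarithmic and exact forms on every cover.

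We have shown that $\Psi\equiv\sum_\nu R_\nu J_\nu\pmod{\Cset(a)}$, where $J_\nu=J((\zeta_\nu a)^{-2})$ and the $R_\nu$ are nonzero algebraic functions. At a point where $(\zeta_\nu a)^{-2}=\alpha$, the function $R_\nu$ is ramified and the others are not, because $|\zeta_\mu|=1$ and $\alpha<\beta$. So the $R_\nu$ are linearly independent over $\Cset$.

Work in a sufficiently large field $\mathcal A$. Take a basis of the span of the logarithmic forms that express $\Psi$. Add $\dd J_1$, and then as many other $\dd J_\nu$ as possible while keeping independence modulo exact forms. Let $\partial$ be the derivation attached to $\dd J_1$ by Proposition \ref{der}(ii). Then $\partial\Psi=0$, $\partial J_1=1$, and every $\partial J_\nu$ is a constant. Thus $\sum(\partial J_\nu)R_\nu=0$, a contradiction. \qed

\section{The intermediate examples}

We now make Theorem \ref{main} explicit for the case left aside in \cite{L1},
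\[\mu_n(a)=m\big(W_n^+(1+x)+aW_n^-y\big).\]
Let $\eta=(-1)^n$. For $0<a<2$ write $a=4\tau/(1+\eta\tau^2)$ with $0<\tau<1$. Substitutions of this kind are standard for binomial sums \cite{DK}. Put
\[\omega_0=\dlog\frac\tau{1+\eta\tau^2},\qquad\omega_1=\frac{\dd\tau}\tau,\qquad\omega_2=\frac{4\,\dd\tau}{1+\eta\tau^2}.\]

\begin{thm}\label{inter}
For $0<a<2$ and $n\geq0$,
\begin{equation}\label{mu}
\mu_n(a)=\frac\eta2\Res_{\eps=0}\frac{\cos(\pi\eps/2)}{\sin^{n+1}(\pi\eps/2)}F(a,\eps),
\end{equation}
where, with integrals regularized at $0$ in the coordinate $\tau$,
\[F(a,\eps)=N(\eps)\Big(\int_0^\tau\omega_2\circ\omega_0+\sum_{j\ge1}\eps^j\int_0^\tau\omega_0^{\circ(j-1)}\circ\omega_1\circ\omega_2\circ\omega_0\Big).\]
If $n\ge2$, there is no subinterval of $(0,2)$ on which $\mu_n$ is a polynomial in logarithms and classical polylogarithms with coefficients and arguments algebraic over $\Cset(a)$.
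\end{thm}

\pf Here $Z(s)=N(-s)/\cos^n(\pi s/2)$. Use the second identity in (\ref{refl}) and the bound $|N(u)|\le2^{\re u}$ for $\re u\ge0$, and move the line in (\ref{mellin}) to the right. The residues at $s=2k+1$ give (\ref{mu}) with
\begin{equation}\label{F}
F(a,\eps)=a\sum_{k\ge0}\eta^k\,\frac{N(2k+\eps)(a/4)^{2k+\eps}}{(2k+1+\eps)^2}.
\end{equation}
Let $H=a^{-1}\theta^2F$ and $\Delta=\sqrt{1-\eta a^2/4}$. The recurrence $(u+2)N(u+2)=4(u+1)N(u)$ gives
\[\theta(\Delta H)=\eps N(\eps)(a/4)^\eps/\Delta.\]
Since $\dd a/a=\omega_0$, $\dd a/(a\Delta)=\omega_1$ and $\dd a/\Delta=\omega_2$, we get, for $\eps>0$,
\[F=\eps N(\eps)\int_0^\tau\big((a/4)^\eps\omega_1\big)\circ\omega_2\circ\omega_0.\]
Now $a/4\sim\tau$ at $0$, so $\eps\int_0^\tau(a/4)^\eps\omega_1=1+\sum_{j\ge1}\eps^j\int_0^\tau\omega_0^{\circ(j-1)}\circ\omega_1$. This proves the formula.

For the last statement we use a double commutator, an idea that goes back to Wojtkowiak \cite{W}. Suppose that such a polynomial expression exists. The forms $\omega_0,\omega_1,\omega_2$ are linearly independent. Complete them to a basis of the span of all logarithmic forms involved, and take the derivations of Proposition \ref{der}.

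Each $\partial_i$ sends $\Li_m(g)$ into $\Cset[\log g]$, and the $\partial_i$ commute on that ring. So if $D_1$ and $D_2$ are iterated commutators of the $\partial_i$, then $[D_1,D_2]$ kills all logarithms and classical polylogarithms. Being a derivation, it kills $\mu_n$.

Take $D_1=(\mathrm{ad}\,\partial_0)^{n-1}\partial_1$ and $D_2=[\partial_0,\partial_2]$, which is allowed since $n\ge2$. By (\ref{mu}), $\mu_n$ is a nonzero multiple of $\int\omega_0^{\circ(n-1)}\circ\omega_1\circ\omega_2\circ\omega_0$ plus shorter words, for any base point. The operator $[D_1,D_2]$ kills the shorter words. It contains $\partial_0\partial_2\partial_1\partial_0^{n-1}$ with coefficient $(-1)^n$, so it does not kill the longest one. This is a contradiction. \qed

\section{Concluding remarks}

Among the polynomials (\ref{P}), the homogeneity observed in \cite{L1} is forced. Any polylogarithmic formula, even one with mixed weights and algebraic coefficients, can be replaced by one whose weight is the number of variables.

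Our negative results concern functions of $a$. They say nothing about the number $m(P_a)$ at a particular $a$, which would be a question of transcendence. We have not classified factors $A_j,B_j$ of higher degree, nor determined all the cases of (\ref{cond}) in which classical polylogarithms suffice.

\section*{Appendix: The intermediate examples in the case $a=1$}

For odd $n$ and $a=1$, Theorem \ref{inter} involves $\tau=\sqrt5-2$. The square root can be removed, and this extends Condon's formula to every odd $n$.

\begin{thm}
For odd $n$,
\[\mu_n(1)=-\frac25\Res_{\eps=0}\frac{4^{-\eps}N(\eps)\cos(\pi\eps/2)}{\sin^{n+1}(\pi\eps/2)}\sum_{k\ge0}\frac1{(2k+1+\eps)^2}\prod_{j=1}^k\frac j{j+\eps}.\]
In particular, $\pi^{n+1}\mu_n(1)$ is a rational linear combination of multiple polylogarithms of weight $n+2$ with arguments $\pm1$.
\end{thm}

\pf We use a shifted form of the Markov--Ap\'ery series for $\zeta(3)$. Let
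\[\mathrm B(x)=\frac{\Gamma(x)^2}{\Gamma(2x)},\qquad U(x)=\Gamma(x)^2\sum_{k\ge0}\frac{k!}{\Gamma(k+2x)(k+x)^2}.\]
Pair the $k$th term of $U(x)$ with the $(k-1)$th term of $U(x+1)$. Since $k(k+2x)+x^2=(k+x)^2$, we get
\[U(x)+U(x+1)=\frac{\mathrm B(x)}{x^2}+\Gamma(x)^2\sum_{k\ge1}\frac{\Gamma(k)}{\Gamma(k+2x+1)}=\frac54\,\frac{\mathrm B(x)}{x^2},\]
because the last sum telescopes to $1/(2x\Gamma(2x+1))$.

Now $4^{-u}N(u)=\mathrm B(\frac{1+u}2)/\pi$, and $U(x+k)\to0$ as $k\to\infty$. With $x=(1+\eps)/2$, formula (\ref{F}) gives
\[F(1,\eps)=\frac1{4\pi}\sum_{k\ge0}(-1)^k\frac{\mathrm B(x+k)}{(x+k)^2}=\frac{U(x)}{5\pi}.\]
Substituting this in (\ref{mu}) yields the stated formula.

The coefficient of $\eps^m$ in the sum over $k$ is a rational combination of nested sums of weight $m+2$ with parity conditions, hence of multiple polylogarithms at $\pm1$. The coefficient of $\eps^m$ in $4^{-\eps}N(\eps)$ is a polynomial of weight $m$ in $\log2$ and zeta values. The trigonometric factor contributes only even powers of $\pi$. The last assertion follows, since multiple polylogarithms at $\pm1$ span an algebra in which weights add. \qed

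For $n=1$, the classical sum $\sum_{k\ge1}(1+\frac12+\dots+\frac1k)/(2k+1)^2=\frac74\zeta(3)-\frac{\pi^2}4\log2$ turns this into Condon's value $28\zeta(3)/(5\pi^2)$.

\end{document}
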